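# Volume-preserving generative samplers for lattice φ⁴ theory at linear cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the generative Markov chain method A-NICE MC for the lattice $\varphi^4$ theory, where it has been tested numerically on small lattices at weak coupling. We construct an explicit NICE network for every dimension, every volume $V$ and every coupling in the symmetric phase, and prove that its proposals are accepted with probability close to one. At constant depth, the autocorrelation times of all observables are bounded independently of $V$. An effective sample therefore costs $O(V)$ operations, against the $V^{5/4}$ scaling of Hamiltonian Monte Carlo. At depth $O(\log(V/\varepsilon))$, one step from any configuration gives a sample within $\varepsilon$ of the Boltzmann distribution in total variation. We also show that depth of order $\log V$ is necessary for this among local networks, and that bounded autocorrelation times require of order $V$ momenta.

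## 1 Introduction

Lattice field theories describe critical matter and interacting quantum fields, and most non-perturbative information about them comes from Markov chain Monte Carlo. Such calculations need large lattices, so the growth of their cost with the number of sites $V$ matters.

That cost is the work per step multiplied by the autocorrelation time. In Hamiltonian Monte Carlo (HMC) [1], the energy error of the integrator is extensive, and a fixed acceptance rate costs of order $V^{5/4}$ per trajectory [2]. Higher-order integrators lower the exponent, but it stays above one at each fixed order [3].

Generative models offer other proposals, with similar difficulties. Normalizing flows [4] of fixed quality per site deteriorate exponentially with the volume [5]. Non-equilibrium samplers are observed to need a number of sweeps that grows linearly with the system size [6]. Spectral gaps of trained flows have been certified for targets with up to about twenty variables [7]. For general smooth targets with a log-Sobolev inequality, $\tilde O(V^{1/5})$ gradient evaluations suffice [8], and subpolynomial query counts have recently been announced [9]. Each gradient costs order $V$ on a lattice.

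Medvidović, Carrasquilla, Hayward and Kulchytskyy [10] applied A-NICE MC [11] to the weakly coupled $\varphi^4$ theory on $8\times8$ and $10\times10$ lattices. They gave numerical evidence of ergodicity, saw the effective sample size grow during training, and conjectured that a modified method could reach strong coupling.

Here we prove that an A-NICE sampler attains the optimal cost $O(V)$ per effective sample throughout the symmetric phase, at any quartic coupling. To our knowledge, this is the first linear-cost guarantee for a network proposal with a global accept/reject step in an interacting lattice field theory. The network is written down from the action and is not trained. It reproduces a local heat-bath algorithm, so it matches the order of that algorithm's cost and does not beat it.

Several ingredients have precedents. Energy-conserving updates with a "demon" are due to Creutz [12]. Related volume-preserving versions of Markov chains appear in [13, 14]. Our layers use Bennett's compute-and-erase idea [15], and large weights have been used before to prove universality of coupling flows [16]. The mixing proof applies the localization method of Chen and Eldan [17] to an even/odd entropy inequality of the kind studied in [18]. It uses the Ding–Song–Sun inequality [19] as Bauerschmidt and Dagallier did for Langevin dynamics [20]. Our bound on the number of momenta builds on Caracciolo, Pelissetto and Sokal [21].

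## 2 Methods

The target is $\mu(d\varphi)\propto e^{-S(\varphi)}d\varphi$ on the torus $(\mathbb Z/L\mathbb Z)^D$, with $L\ge4$ even and $V=L^D$. For a stationary chain and an observable $F\in L^2(\mu)$, let $\rho_F(t)$ be the normalized autocorrelation and $\tau_F=\frac12\sum_{t\in\mathbb Z}\rho_F(t)$. A run of length $N$ has effective sample size $\mathrm{ESS}=N/2\tau_F$.

Like HMC, A-NICE MC adds $m$ standard Gaussian momenta $\pi$ and uses the energy $H=S(\varphi)+|\pi|^2/2$. In place of an integrator it uses a NICE network $f$ [22]. This is a composition of *additive layers*, each of which adds to some coordinates a function of the remaining ones. Such a map is invertible and preserves volume.

One step draws fresh momenta, applies $f$ or $f^{-1}$ with probability $\frac12$ each, and accepts with probability $\min(1,e^{-\Delta H})$. The resulting kernel $P$ on fields is reversible for $\mu$ [11]. We attach each momentum to a site, and call a layer *local* if the increment at each site depends only on that site and its neighbors.

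We use the action of [10],
$$
S(\varphi)=\sum_xU(\varphi_x)-2\kappa\sum_{\langle xy\rangle}\varphi_x\varphi_y,\qquad U(q)=\lambda q^4+\omega q^2,\qquad \omega=1-2\lambda,
$$
with $\lambda>0$ and $\kappa\ge0$. The *symmetric phase* is the set of couplings with
$$
\chi:=\sup_L\sum_y\langle\varphi_0\varphi_y\rangle<\infty,
$$
as in [20]. It contains the point $D=2$, $\kappa=0.21$, $\lambda=0.022$ of [10]. There $\nabla^2S\succeq0.232$, so $\chi<4.4$ by the Brascamp–Lieb inequality. Below, positive constants $c,C$ depend only on $D,\kappa,\lambda$.

**The one-site proposal.** Given the other sites, $q=\varphi_x$ has law $\mu_b\propto e^{-U(q)+bq}dq$, where $b=2\kappa\sum_{y\sim x}\varphi_y$. Let $a$ be the largest real root of $U'(a)=b$, and write $\omega_\pm=\max(\pm\omega,0)$. Put
$$
\sigma^{-2}=2\lambda a^2+\omega_++\sqrt\lambda,\qquad C_0=\frac{5(\omega_-+\sqrt\lambda/2)^2}{4\lambda},
$$
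$$
W_b(u)=U(a+\sigma u)-U(a)-b\sigma u,\qquad E_b(u)=W_b(u)-\frac{u^2}{2}+C_0 .
$$
With $s=\sigma u$ we have $W_b=\lambda(6a^2s^2+4as^3+s^4)+\omega s^2$. Since $5a^2+4as+\frac45s^2\ge0$,
$$
E_b(u)\ge\frac{\lambda s^4}{5}-\Big(\omega_-+\frac{\sqrt\lambda}{2}\Big)s^2+C_0\ge0. \tag{1}
$$
The definition of $\sigma$ also gives $W_b\le9$ on $[-1,1]$.

Draw a standard Gaussian $u$ and an independent unit exponential $e$, and replace $q$ by $a+\sigma u$ if $e>E_b(u)$. This is one trial of rejection sampling. A successful $u$ has density proportional to $e^{-W_b}$, so the new value has law $\mu_b$. The success probability does not depend on $q$, and satisfies
$$
\alpha(b)=\mathbb E\,e^{-E_b(u)}\ge\alpha_0>0\quad\text{for all } b. \tag{2}
$$
Let $K_{\rm e}$ and $K_{\rm o}$ be the kernels that make one trial at every even site and at every odd site, respectively. Both are reversible for $\mu$.

**The network.** Fix a number of sweeps $T\ge1$ and an accuracy $\varepsilon\in(0,\frac12]$. Set $B=B_0(TV/\varepsilon)^2$, where $B_0$ is a large constant, and $\delta=B^{-k}$, where $k$ is the absolute constant of Lemma 1 below.

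A site update uses six fresh momenta: $u,\zeta\in\mathbb R$ and $p,w\in\mathbb R^2$. The demon energy $e=|p|^2/2$ is a unit exponential. Write $v=(q-a)/\sigma$, and call the site *flagged* when $\zeta>B/2$. The update has four stages, each evaluated at the current values of the variables.

1. Add $B\cdot\mathbf 1\{e>E_b(u)\}$ to $\zeta$.
2. If flagged, map $(q,u,p_1)\mapsto(a+\sigma u,\,v,\,-p_1)$. This exchanges $u$ and $v$.
3. Set $\Delta=E_b(u)-E_b(v)$ if flagged and $\Delta=0$ otherwise. Apply the map (3) below to $(p,w)$.
4. Subtract $B\cdot\mathbf 1\{e>E_b(u)\}$ from $\zeta$.

Stage 3 pays for the change of action out of the demon energy. The map $R_\Delta(p)=p\sqrt{1+2\Delta/|p|^2}$ adds $\Delta$ to $e$ and fixes the polar angle. It therefore preserves area, and its inverse is $R_{-\Delta}$. It is not an additive layer, so we implement it with the help of $w$:
$$
w\leftarrow w+\frac{R_\Delta(p)-p}{\delta},\qquad p\leftarrow p+\delta w,\qquad w\leftarrow w+\frac{R_{-\Delta}(p)-p}{\delta},\qquad w\leftarrow M(p)^{-1}w. \tag{3}
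$$
Here $M$ is the Jacobian matrix of $R_{-\Delta}$. Where these formulas are singular, we take $R_{\pm\Delta}(p)=p$ and $M=I$.

Stage 2 and the last map in (3) are affine maps of determinant one on at most three coordinates. Their coefficients depend only on other coordinates. By Gaussian elimination, each is a product of a fixed number of additive layers. Updating all sites of one parity in parallel therefore takes a fixed number of local layers.

Finally, a *reset* $G$ uses one momentum $\xi$ per site and consists of two layers:
$$
\xi\leftarrow\xi+q\,\mathbf 1\{|q|>B\},\qquad q\leftarrow q-\xi\,\mathbf 1\{|\xi|>B/2\}.
$$
The network $f$ applies $G$, then $T$ even–odd sweeps, and then the inverse of a second reset with its own momenta.

It has $O(T)$ local layers and $(6T+2)V$ momenta. It costs $O(TV)$ real operations, counting arithmetic, comparisons and roots of polynomials of degree at most three. Its coupling functions are specified by $\kappa$, $\lambda$ and $B$ alone.

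## 3 Results

Let $\Pi$ be the projection onto constants in $L^2(\mu)$.

**Theorem 1.** *At every coupling in the symmetric phase, set $\theta=(1+\alpha_0e^{-8D\kappa\chi})^{-1}<1$. For all $L$, $T$ and $\varepsilon$ as above, the A-NICE chain of $f$ has the following properties.*

*(a) From every configuration, the acceptance probability is at least $1-\varepsilon$.*

*(b) If $T\ge C\log(V/\varepsilon)$, then $\sup_\varphi\|P(\varphi,\cdot)-\mu\|_{\rm TV}\le\varepsilon$.*

*(c) For every $T$, $\|P-\Pi\|_{L^2(\mu)\to L^2(\mu)}\le r:=\theta^{T/2}+\varepsilon$. Hence, if $r<1$, every nonconstant $F\in L^2(\mu)$ satisfies*
$$
|\rho_F(t)|\le r^{|t|},\qquad \frac{\rm ESS}{N}\ge\frac{1-r}{1+r}.
$$

We first compare the network with the ideal kernel $Q=\frac12[(K_{\rm e}K_{\rm o})^T+(K_{\rm o}K_{\rm e})^T]$, and then show that $Q$ mixes.

**Lemma 1.** *There is an absolute constant $k$ such that the following holds for large $B$. Suppose that $|p|,|w|\le B$, $|\Delta|\le B^5$ and $e,\,e+\Delta\ge B^{-2}$. Then (3) increases $e$ by $\Delta$ and preserves $|w|^2/2$, each up to an error of at most $B^{-3}$. The same statement holds for the inverse of (3), with $-\Delta$ in place of $\Delta$.*

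*Proof.* Composing the maps in (3) gives
$$
p'=R_\Delta(p)+\delta w,\qquad w'=M(p')^{-1}\,\frac{R_{-\Delta}(p')-p}{\delta}.
$$
On balls of radius $B^{-O(1)}$ around $p$ and $R_\Delta(p)$, the maps $R_\Delta$ and $R_{-\Delta}$ respectively have first and second derivatives bounded by $B^{O(1)}$. These exponents are absolute and do not involve $k$. The same bound holds for $M^{-1}$, because $\det M=1$. Taylor's formula gives
$$
R_{-\Delta}(p')-p=\delta M(p')w+O(\delta^2B^{O(1)}).
$$
So $(p',w')$ is within $\delta B^{O(1)}$ of $(R_\Delta(p),w)$.

The inverse of (3) is
$$
p=R_{-\Delta}(p')-\delta M(p')w',\qquad w=\frac{p'-R_\Delta(p)}{\delta}.
$$
Expanding $R_\Delta$ around $R_{-\Delta}(p')$ shows that $(p,w)$ is within $\delta B^{O(1)}$ of $(R_{-\Delta}(p'),w')$. Now take $k$ large. ∎

**Lemma 2.** *Let $\mathcal B=[-B,B]^V$. From every $\varphi$, the acceptance probability is at least $1-1/B$, and $P(\varphi,\mathcal B^c)\le1/B$. The law $P(\varphi,\cdot)$ is within $1/B$ in total variation of a mixture of laws $Q(\psi,\cdot)$ with $\psi\in\mathcal B$. If $\varphi\in\mathcal B$, one can take $\psi=\varphi$.*

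*Proof.* Both $f$ and $f^{-1}$ begin with a reset. Suppose its momenta satisfy $|\xi_x|\le\sqrt B$. The reset then acts only on $I=\{x:|\varphi_x|>B\}$, where it sends $(\varphi_x,\xi_x)$ to $(-\xi_x,\xi_x+\varphi_x)$. The resulting field $\psi$ lies in $\mathcal B$.

The kinetic energy grows by at most $\sum_I\varphi_x^2$. Each edge meeting $I$ changes the action by at most $4\kappa\varphi_x^2$, where $x\in I$ is its endpoint with the larger $|\varphi_x|$. Also $U(\xi_x)\le CB^2\le C\varphi_x^2$ on $I$. The reset therefore changes $H$ by at most
$$
\sum_{x\in I}(C\varphi_x^2-\lambda\varphi_x^4)\le0.
$$

Next consider a site update from a field in $\mathcal B$. Call it *good* if its six momenta are at most $\sqrt B$ in modulus, $e\ge B^{-2}$, and $|e-E_b(u)|\ge B^{-2}$. Since $e$ is exponential and independent of $u$, this fails with conditional probability at most $4B^{-2}$.

In a good update, the site is flagged exactly when $e>E_b(u)$. The field therefore undergoes exactly the rejection trial of Section 2. It stays in $\mathcal B$, because $|a|\le CB^{1/3}$ and $|\sigma u|\le C\sqrt B$. Moreover $E_b(u),E_b(v)\le CB^4$.

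We now check the energy, writing $u,v,e$ for the initial values. We have
$$
U(q)-bq+\tfrac12u^2=\text{const}(b)+E_b(v)+\tfrac12v^2+\tfrac12u^2 .
$$
At a flagged site, stage 2 thus raises the energy by $E_b(u)-E_b(v)$. Stage 3 has $\Delta=E_b(v)-E_b(u)$, and by (1),
$$
e+\Delta\ge E_b(v)+B^{-2}\ge B^{-2}.
$$
So Lemma 1 applies, and stage 3 cancels the rise. The final demon energy exceeds $E_b(v)$, and $v$ is the new value of $u$. Hence stage 4 restores $\zeta$.

At an unflagged site, $e$ changes by at most $B^{-3}$ and stays below $E_b(u)$, so $\zeta$ is untouched. In both cases $H$ changes by at most $B^{-2}$.

The inverse update sets the flag by the same rule, because stage 4 is the inverse of stage 1. At a flagged site it changes $e$ by $E_b(v)-E_b(u)$, by Lemma 1. It then exchanges $u$ and $v$ and clears the flag. The same conclusions hold, and $f^{-1}$ visits the two sublattices in the opposite order.

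The final inverse reset is the identity on $\mathcal B$ when its momenta are at most $\sqrt B$. There are $TV$ site updates. Outside an event of probability $4TVB^{-2}+4Ve^{-B/2}$, the proposal therefore follows the ideal sweeps from $\psi$, lies in $\mathcal B$, and has $\Delta H\le TVB^{-2}$. For large $B_0$, this failure probability and the remaining rejection probability sum to at most $1/B$. ∎

The symmetric phase enters through a correlation inequality. Consider a ferromagnetic $\varphi^4$ model on a finite graph, with any mass term and any external field $h$. Then
$$
0\le\mathrm{Cov}_h(\varphi_x,\varphi_y)\le\langle\varphi_x\varphi_y\rangle_{h=0}. \tag{4}
$$
This is the inequality of [19], in the form stated in [20, Section 2].

Write $\mathrm{KL}_{\rm e}(\nu\|\mu)$ for the $\nu$-averaged relative entropy between the conditional laws of the even sites given the odd sites. Define $\mathrm{KL}_{\rm o}$ symmetrically.

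**Lemma 3.** *With $\Gamma=e^{8D\kappa\chi}$, every $\nu$ of finite relative entropy satisfies*
$$
\mathrm{KL}(\nu\|\mu)\le\Gamma\,[\mathrm{KL}_{\rm e}(\nu\|\mu)+\mathrm{KL}_{\rm o}(\nu\|\mu)], \tag{5}
$$
$$
\mathrm{KL}(\nu K_{\rm e}K_{\rm o}\|\mu)\le\theta\,\mathrm{KL}(\nu\|\mu). \tag{6}
$$
*The same contraction holds for the opposite order.*

*Proof.* Let $A=2\kappa(\mathrm{Adj}+2D)$, where $\mathrm{Adj}$ is the adjacency matrix, so that $0\preceq A\preceq8D\kappa$. Observe the field through $Y_t=tA^{1/2}\varphi+Z_t$, with $Z$ a standard Brownian motion and $0\le t\le1$. Let $\nu^t$ and $\mu^t$ be the posterior laws for the priors $\nu$ and $\mu$. Then
$$
\mu^t(d\varphi)\propto\exp\Big(A^{1/2}Y_t\cdot\varphi-\frac t2\,\varphi\cdot A\varphi\Big)\,\mu(d\varphi).
$$
This is a $\varphi^4$ measure with hopping parameter $(1-t)\kappa$, an increased mass and an external field. In particular, $\mu^1$ is a product measure.

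By (4) and the second Griffiths inequality, every linear tilt of $\mu^t$ has a covariance matrix with nonnegative entries and row sums at most $\chi$. The logarithmic moment generating function of $\mu^t$ thus has Hessian at most $\chi$. Let $d_t$ be the difference of the means of $\nu^t$ and $\mu^t$. The variational formula for relative entropy gives
$$
|d_t|^2\le2\chi\,\mathrm{KL}(\nu^t\|\mu^t).
$$

Put $g(t)=\mathbb E\,\mathrm{KL}(\nu^t\|\mu^t)$, with $Y$ generated from $\nu$. By the chain rule, $g(0)-g(t)$ is the relative entropy between the two laws of $Y_t$. By Girsanov's formula, or the mismatched estimation identity [23], this equals $\frac12\int_0^t\mathbb E|A^{1/2}d_s|^2ds$. Hence $g'\ge-8D\kappa\chi\,g$, and $g(0)\le\Gamma g(1)$.

Relative to the product measure $\mu^1$, entropy is at least the sum of the entropies of the even and odd marginals. Equivalently,
$$
\mathrm{KL}(\nu^1\|\mu^1)\le\mathrm{KL}_{\rm e}(\nu^1\|\mu^1)+\mathrm{KL}_{\rm o}(\nu^1\|\mu^1).
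$$
The chain rule, applied conditionally on the odd sites, gives $\mathbb E\,\mathrm{KL}_{\rm e}(\nu^1\|\mu^1)\le\mathrm{KL}_{\rm e}(\nu\|\mu)$. The same holds with the parities exchanged, which proves (5).

For (6), we drop $\mu$ from the notation and condition on the odd sites. The reference measure is then a product, and $K_{\rm e}$ resamples its coordinates independently, each with probability at least $\alpha_0$.

Order the coordinates, and expand the relative entropy of $\nu$ by the chain rule into one nonnegative term per coordinate. By convexity, the relative entropy of the marginal on any subset is at most the sum of the terms in that subset. Average over the set of coordinates that are not resampled and use convexity again. This gives
$$
\mathrm{KL}_{\rm e}(\nu K_{\rm e})\le(1-\alpha_0)\,\mathrm{KL}_{\rm e}(\nu).
$$

Let $\nu'=\nu K_{\rm e}$ and $\nu''=\nu'K_{\rm o}$. Each half-sweep preserves the marginal of the other sublattice. Therefore
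$$
\mathrm{KL}(\nu)-\mathrm{KL}(\nu'')\ge\alpha_0[\mathrm{KL}_{\rm e}(\nu)+\mathrm{KL}_{\rm o}(\nu')]\ge\alpha_0[\mathrm{KL}_{\rm e}(\nu')+\mathrm{KL}_{\rm o}(\nu')].
$$
By (5), the right side is at least $(\alpha_0/\Gamma)\mathrm{KL}(\nu')\ge(\alpha_0/\Gamma)\mathrm{KL}(\nu'')$. This proves (6). ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 2.

For (b), run the ideal sweeps in either order from $\psi\in\mathcal B$, and let $n=\lfloor T/2\rfloor$. Consider the event that, during the first $n$ sweeps, every site has a successful trial and every $|u|\le\sqrt B$. It fails with probability at most $V(1-\alpha_0)^n+1/B$, and on it the field stays in $\mathcal B$.

Given a past in $\mathcal B$, each proposed value is Gaussian with density at most $CB$. There are at most $n^V$ choices for the times of the last successes. Conditioned on the event, the field after $n$ sweeps therefore has Lebesgue density at most $2(CnB)^V$.

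On $\mathcal B$, the density of $\mu$ is at least $e^{-CVB^4}$. So the conditioned law has relative entropy at most $CVB^4$. By (6), Pinsker's inequality and Lemma 2,
$$
\sup_\varphi\|P(\varphi,\cdot)-\mu\|_{\rm TV}\le\frac2B+V(1-\alpha_0)^n+\sqrt{CVB^4\theta^n}.
$$
Since $B$ is polynomial in $TV/\varepsilon$, this is at most $\varepsilon$ when $T\ge C\log(V/\varepsilon)$.

For (c), apply (6) to $\nu=(1+sF)\mu$, with $F$ bounded and centered, and let $s\to0$. This gives $\|K_{\rm o}K_{\rm e}F\|^2\le\theta\|F\|^2$, and likewise in the opposite order. Hence $\|Q-\Pi\|\le\theta^{T/2}$.

Let $J$ be multiplication by $\mathbf 1_{\mathcal B}$. Since $P(\varphi,\mathcal B^c)\le1/B$ for all $\varphi$, Cauchy–Schwarz gives $\|P(1-J)\|\le B^{-1/2}$. By self-adjointness,
$$
\|P-JPJ\|\le2B^{-1/2}.
$$
Stationarity gives $\mu(\mathcal B^c)\le1/B$, so the same bound holds for $\|\Pi-J\Pi J\|$.

The operator $J(P-Q)J$ is self-adjoint, and by Lemma 2 it has norm at most $2/B$ on $L^\infty$. By duality and interpolation, the same bound holds on $L^2$. Altogether,
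$$
\|P-\Pi\|\le\theta^{T/2}+6B^{-1/2}\le r.
$$
Summing the geometric series for $\tau_F$ gives the bound on the ESS. ∎

Part (b) proves uniform ergodicity. It also shows that consecutive equilibrium samples are within $\varepsilon$ of an independent pair, which is the goal of the adversarial training in [10].

Part (c) gives linear cost. With $T=1$ and $\varepsilon=(1-\sqrt\theta)/2$, a step costs $O(V)$ and every $\tau_F$ is bounded uniformly in $V$. Larger constant depths and smaller $\varepsilon$ bring the lower bound on $\mathrm{ESS}/N$ arbitrarily close to one, still at cost $O(V)$. This covers every square-integrable observable, including the magnetization, for which the trained network of [10] did worse than HMC.

We now show that the number of momenta and the depth have the best possible order.

**Theorem 2.** *(a) For any action with $0<\mathrm{Var}\,S<\infty$, every volume-preserving network with $m$ Gaussian momenta satisfies*
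$$
\tau_S+\frac12\ \ge\ \Big(\frac12+\frac{\mathrm{Var}\,S}{m}\Big)\big(1+m^{-1/2}\big)^{-2}. \tag{7}
$$
*For the $\varphi^4$ action, $\mathrm{Var}\,S\ge cV$ at every coupling.*

*(b) Fix a coupling in the symmetric phase with $\kappa>0$. For networks with at most $c\log V$ local layers, $\|P(\varphi,\cdot)-\mu\|_{\rm TV}\to1$ as $V\to\infty$, uniformly over the network and over $\varphi$.*

*Proof.* (a) Let primes denote values after the accept/reject step, in equilibrium. As in [21], reversibility and the acceptance rule give
$$
\mathbb E(H'-H)^2\le2\sup_{z>0}z^2\exp(-z)=8\exp(-2).
$$
Put $s^2=\mathrm{Var}\,S$ and $\gamma=s^2/(s^2+m/2)$. Write $S=\gamma H+X$, where $X=(1-\gamma)S-\gamma|\pi|^2/2$. The field and the momenta are independent, so $\mathrm{Var}\,X=(1-\gamma)s^2$. Since $X'$ and $X$ have the same law,
$$
\|S'-S\|_2\le2s\sqrt{1-\gamma}+\gamma\sqrt8\,\exp(-1)\le2s\sqrt{1-\gamma}\,\big(1+m^{-1/2}\big).
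$$
Thus $1-\rho_S(1)\le2(1-\gamma)(1+m^{-1/2})^2$. For a reversible chain, the spectral theorem and Jensen's inequality give $\tau_S+\frac12\ge1/(1-\rho_S(1))$. This proves (7).

For the $\varphi^4$ action, condition on the odd sites. Up to a constant, $S$ is then a sum of $V/2$ independent terms $W_b(v)$, each with $v$ distributed proportionally to $e^{-W_b}$. The $W_b$ are polynomials of degree four with bounded coefficients, and $W_b(v)\ge v^2/2-C_0$. On the compact closure of this family, the variance of $W$ under $e^{-W}$ is continuous and positive. Hence $\mathrm{Var}\,S\ge cV$.

(b) Let the network have $n$ layers, and let $\nu$ be the law of the field proposed by $f$ from $\varphi$. Under $\nu$, sets of sites at distance at least $\ell=2n+1$ are independent. Put $s_x=\operatorname{sign}\varphi_x$ and $m_x=\mathbb E_\nu s_x$. With $x'=x+\ell\hat e_1$, define
$$
X_1=\frac1V\sum_xm_x(s_x-m_x),\qquad X_2=\frac1V\sum_x(s_x-m_x)(s_{x'}-m_{x'}).
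$$
Under $\nu$, both have mean zero and variance at most $C\ell^D/V$.

Linearizing (5) and applying the Efron–Stein inequality on each sublattice gives $\mathrm{Var}_\mu F\le\Gamma\sum_x\mathbb E_\mu\mathrm{Var}_xF$, where $\mathrm{Var}_x$ is the variance over site $x$ alone. Changing one site changes $X_i$ by at most $C/V$. So both statistics have variance at most $C/V$ under $\mu$.

Their means under $\mu$ are $-V^{-1}\sum_xm_x^2$ and $\eta+V^{-1}\sum_xm_xm_{x'}$, where $\eta=\langle s_xs_{x'}\rangle$. By Cauchy–Schwarz, one of these has modulus at least $\eta/2$.

To bound $\eta$, condition on $|\varphi|$. The signs then form an Ising ferromagnet. By the Griffiths inequality, their correlation is at least $\prod\tanh(2\kappa|\varphi_y\varphi_z|)$, with the product taken along a path of length $\ell$ from $x$ to $x'$.

The density of $\mu_b$ is bounded on $[-1,1]$ uniformly in $b$, because its normalizing constant is at least $e^{|b|}\int_1^2e^{-U}$. So the logarithm of each factor has expectation at least $-C$. Jensen's inequality gives $\eta\ge e^{-C\ell}$, which is at least $V^{-1/4}$ if $n\le c\log V$ with $c$ small.

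Chebyshev's inequality now gives a set of $\mu$-probability $1-o(1)$ and $\nu$-probability $o(1)$. Intersect it with the corresponding set for $f^{-1}$, and remove the point $\varphi$. The result has probability $1-o(1)$ under $\mu$ and $o(1)$ under $P(\varphi,\cdot)$. ∎

By (7), bounded autocorrelation times need $m\ge cV$, and independent samples need $m\ge(2-o(1))\mathrm{Var}\,S$. The constant $2$ is sharp. A free field with covariance $\Sigma$ has $\mathrm{Var}\,S=V/2$, and the map $(\varphi,\pi)\mapsto(\Sigma^{1/2}\pi,-\Sigma^{-1/2}\varphi)$ gives independent samples with $m=V$.

At strong coupling, one momentum per site can be too few. Take $\kappa=0$ and $\lambda$ large. Laplace's method shows that $U-\min U$ has a $\mathrm{Gamma}(\frac12)$ law reweighted by $1+3y/8\lambda$, up to terms of order $\lambda^{-2}$. This gives
$$
\frac{\mathrm{Var}\,S}{V}=\frac12+\frac{3}{8\lambda}+O(\lambda^{-2})>\frac12 .
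$$
On large lattices at such couplings, no network with $m=V$ produces independent samples, however it is trained.

## 4 Conclusion

A NICE proposal with a single global Metropolis test can sample the lattice $\varphi^4$ theory at linear cost per effective sample, in every dimension and throughout the symmetric phase. Logarithmic depth is sufficient, and for local networks necessary, to obtain an independent sample in one step. This replaces the numerical evidence of [10] with guarantees at all volumes. It also confirms, within the symmetric phase, the conjecture that a modified A-NICE sampler works at strong coupling.

Several questions remain open. Our constants grow exponentially with $\chi$, so the results do not address critical slowing down, and we do not treat the broken phase or gauge fields. The coupling functions contain thresholds and weights polynomial in $V/\varepsilon$, and we have not shown that gradient training finds such a network. A natural next step is to keep the energy-conserving layers fixed and learn only the local proposal inside them.

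## Impact statement

This work is theoretical and reports no simulations. Its construction and lower bounds may help in choosing the depth and the number of momenta of a learned sampler before computing time is spent on training.
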